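\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Db}{Db}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Terms of oscillatory integrals for meromorphic functions]{The number and the type of the terms in oscillatory integrals for meromorphic functions}
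\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Veys and Z\'u\~niga-Galindo proved that an oscillatory integral with meromorphic phase $f/g$ has an asymptotic expansion, with candidate frequencies and exponents coming from a resolution of singularities. Over $\R$ and $\C$ we determine which frequencies, exponents modulo $\Z$ and highest powers of the logarithm really occur, with no hypothesis on the singularities. Over $\C$ the answer is given by the intersection complex of the graph, and over $\R$ by one homology class. For a rational function of degree $d$ in $n$ variables we prove that the expansion consists of at most $(n+1)(d-1)^n$ series. This bound is optimal for all $n$ and $d$, over both fields. We also show that over $\C$ the leading exponent itself is not an algebraic invariant, in contrast with the case of polynomials.
\end{abstract}
\maketitle

\section{introduction}

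Let $K$ be $\R$ or $\C$, with additive character $\Psi(t)=e^{2\pi it}$ or $e^{2\pi i(t+\bar t)}$. A function $h$ on an open set $U\subset K^n$ and a test function $\Phi$ on $U$ define the oscillatory integral
\[
E_\Phi(z)=\int_U\Phi(x)\Psi\big(zh(x)\big)\,|dx|_K ,\qquad z\in K.
\]
When $h$ is analytic, the asymptotic expansion of $E_\Phi$ at infinity is well understood. Malgrange \cite{M1} related the exponents to the eigenvalues of the monodromy. For $K=\C$, Barlet \cite{Ba1} proved that conversely the monodromy always contributes, and Davis, L\H{o}rincz and Yang \cite{DLY} identified the first non-trivial pole of the zeta function by means of the minimal exponent. For $K=\R$, Barlet \cite{Ba2}, following \cite{BM}, described the terms by a cycle in the Milnor fibre when the real singularity is isolated, and Jeddi \cite{Je} proved that every critical point contributes.

Veys and Z\'u\~niga-Galindo \cite{VZ} treated meromorphic functions $h=f/g$ over local fields of characteristic zero. For $K=\R$ their main theorem \cite[Theorem 5.11]{VZ} gives
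\begin{equation}\label{expR}
E_\Phi(z)\approx\sum_{c\in\mathcal V}\sum_{\alpha,k}A_{c,\alpha,k}(\Phi)\,\Psi(cz)\,z^{-\alpha}(\ln z)^k\qquad\text{as }z\to+\infty ;
\end{equation}
the case $z\to-\infty$ follows by conjugation. For $K=\C$, after expanding the angular coefficients in Fourier series, it gives
\begin{equation}\label{expC}
E_\Phi(z)\approx\sum_{c\in\mathcal V}\sum_{\alpha,\beta,k}A_{c,\alpha,\beta,k}(\Phi)\,\Psi(cz)\,z^{-\alpha}\bar z^{-\beta}(\ln|z|_\C)^k ,\qquad \alpha-\beta\in\Z .
\end{equation}
The finite set $\mathcal V$ of special values is defined on a resolution, and may contain values that are not critical. We call the terms with given $(c,\alpha\bmod\Z,k)$ a \emph{series}. The theorem does not say which series are non-zero, or how many there are.

Later work gave candidate exponents in terms of Bernstein-Sato polynomials \cite{AGLN}, and developed nearby and vanishing cycles for meromorphic functions \cite{NT}, \cite{Ta}. Bounds for the number of atypical values were obtained for polynomials in \cite{JK}, and for certain pencils of plane curves in \cite{Gw}, \cite{ALM}. To our knowledge, these works leave both questions open.

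\bigskip
Our results are as follows. The main one, Theorem \ref{main}, says that for polynomials $f$ and $g$ of degree at most $d$, with arbitrary singularities and base locus,
\[
\#\{\text{series that are non-zero for some }\Phi\}\le (n+1)(d-1)^n .
\]
In particular this bounds the number of frequencies $c$. The bound is attained for all $n$ and $d$, over $\R$ and over $\C$. The main work is in Section \ref{sec:poles}. There we twist the integral by a small power of $|g|$, and bound the length of the resulting sheaf of vanishing cycles on a blow-up of $\PP^n\times\PP^1$.

In Section \ref{sec:type} we determine the contribution of each point $a\in U$, for every meromorphic function. We encode the series with frequency $c$ in a polynomial $P_{a,c}(T)$. Over $\C$ it is the minimal polynomial of the monodromy on the vanishing cycles of the intersection complex of the graph of $h$ (Theorem \ref{complex}). Over $\R$ it is the minimal polynomial of the monodromy on an explicit relative homology class (Theorem \ref{real}). The first proof applies the Hermitian duality of Kashiwara and Sabbah. The second extends Barlet's description to points of indeterminacy and to non-isolated singularities. Corollary \ref{zero} gives the corresponding result as $z\to0$.

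As an illustration, take the function $h=(x^2+x^3-y^2)/x^2$ of \cite{VZ}, for which $\mathcal V=\{1\}$. Over $\R$ there is a term $\Psi(z)z^{-5/2}$, while over $\C$ the whole expansion vanishes (Example \ref{ex:umbrella}).

One would like to know the exponents themselves, and not only their classes. Example \ref{ex:circle} shows that no algebraic description exists: in a family of rational functions on $\C^3$ with parameter $b$, the leading exponent jumps along the circle $|b|=\Gamma(1/4)/(\sqrt2\,\Gamma(3/4))$. Finally, our methods are Archimedean. We do not know whether the bound on the number of frequencies holds over every $p$-adic field.

\section{preliminaries}\label{sec:prelim}

\subsection{The type of an expansion}

Let $f,g$ be non-zero $K$-analytic functions on a connected open set $U\subset K^n$, with $h=f/g$ not constant. We put
\[
F(x,t)=f(x)-tg(x),\qquad \langle\mu_s,\Theta\rangle=\int_U\Theta\big(x,h(x)\big)\,|g(x)|_K^s\,|dx|_K ,\qquad \mu=\mu_0 .
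\]
Thus $\mu_s$ is a measure on $U\times K$, carried by the graph of $h$. An \emph{adapted resolution} is an embedded resolution $\pi$ of $\{fg=0\}$ for which $\rho=h\circ\pi$ is a morphism to $\PP^1$.

\begin{definition}
Let $W\subset U$ be open and relatively compact. For $c\in K$ and $\lambda\in\C^\times$, let $m_W(c,\lambda)$ be the largest value of $k+1$ among the terms of (\ref{expR}) or (\ref{expC}) that have frequency $c$, satisfy $e^{2\pi i\alpha}=\lambda$, and are non-zero for some $\Phi\in C_c^\infty(W)$. It is $0$ if there is no such term. We call
\[
P_{W,c}(T)=\prod_\lambda(T-\lambda)^{m_W(c,\lambda)}
\]
the \emph{type} of $c$ on $W$. It is the same for all small neighbourhoods $W$ of a point $a$, and we then write $P_{a,c}$. The types $P_{W,\infty}$ and $P_{a,\infty}$ are those of the value $0$ for $g/f$.
\end{definition}

By a partition of unity, $P_{W,c}$ is the least common multiple of the $P_{a,c}$, $a\in W$. When studying a single value we assume $c=0$, replacing $f$ by $f-cg$.

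Let $I_\Phi(t)$ be the fibre integral, that is, the density of $h_*(\Phi|dx|_K)$. By the proof of \cite[Theorem 5.11]{VZ} and \cite[Remark 3.7]{VZ}, it has expansions at $t=0$ of the form
\begin{align*}
I_\Phi(t)&\approx I^\pm_\Phi=\sum b^\pm_{\alpha,k}\,t^{\alpha-1}(\ln t)^k&&(K=\R,\ \pm t>0),\\
I_\Phi(t)&\approx\sum b_{\alpha,\beta,k}\,t^{\alpha-1}\bar t^{\beta-1}(\ln|t|_\C)^k&&(K=\C),
\end{align*}
with $\alpha,\beta\in\Q_{>0}$, and with $\arg t=\pi$ for $t<0$. Their termwise Fourier transform is the part of frequency $0$ of the expansion of $E_\Phi$. For $K=\R$ we put $G_\Phi=I^+_\Phi-I^-_\Phi$.

Let $\theta$ be a test function on $K$, equal to $1$ near $0$. Put $\kappa_w(t)=(t+i0)^w$ if $K=\R$, and $\kappa_w(t)=t^w\bar t^{\,w+l}$, with a parameter $l\in\Z$, if $K=\C$. We use the local zeta functions
\[
Z_\Phi(w,s)=\big\langle\mu_s,\Phi(x)\theta(t)\kappa_w(t)\big\rangle .
\]
On an adapted resolution, let $N_i$, $N_{g,i}$ and $v_i-1$ be the orders of $h$, $g$ and $dx$ along the components of the divisor. Then $Z_\Phi$ is a sum of monomial integrals with exponents $N_iw+N_{g,i}s+v_i-1$. Hence it is meromorphic for $w\in\C$ and small $|s|$, with poles only along lines $w=w_0-\eta s$, where $w_0,\eta\in\Q$. Its polar parts do not depend on $\theta$.

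\begin{lemma}\label{dictionary}
Let $o(\alpha)$ be the largest order of a pole in $-\alpha+\Z$ of the functions $Z_\Phi(w,0)$, for $\Phi\in C_c^\infty(W)$ and all $l$. Then $m_W(0,e^{2\pi i\alpha})=o(\alpha)$, except that $m_W(0,1)=\max\{o(0)-1,0\}$ when $K=\C$.

For $K=\R$, let $T$ act on formal expansions by $\ln t\mapsto\ln t+2\pi i$. Then $P_{W,0}$ is the minimal polynomial of $T$ annihilating all $G_\Phi$, $\Phi\in C_c^\infty(W)$.
\end{lemma}

\begin{proof}
Let $K=\R$. Moving the path through the upper half plane shows that $Z_\Phi(w,0)$ has the polar parts of the termwise integral $\int_0^1t^wG_\Phi\,dt$. In the same way, the expansion of $E_\Phi$ is obtained from $G_\Phi$ by
\[
t^{\alpha-1}(\ln t)^k\longmapsto\partial_\alpha^k\big(\Gamma(\alpha)(-2\pi iz)^{-\alpha}\big).
\]
Since $\Gamma(\alpha)\ne0,\infty$, this preserves the degree in the logarithm for each $\alpha$. Degree $k$ corresponds to a pole of order $k+1$ at $-\alpha$, and to the minimal polynomial $(T-e^{2\pi i\alpha})^{k+1}$.

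For $K=\C$, degree $k$ in $I_\Phi$ again gives a pole of order $k+1$, for $l=\alpha-\beta$. The Fourier transform of $t^{\alpha-1}\bar t^{\beta-1}$ is $z^{-\alpha}\bar z^{-\beta}\,\Gamma(\alpha)/\Gamma(1-\beta)$ times a non-vanishing elementary factor, and logarithms are obtained by differentiating with $\alpha-\beta$ fixed. The quotient is non-zero for $\alpha\notin\Z$ and has a simple zero for $\alpha\in\Z$.
\end{proof}

\subsection{Classical results on vanishing cycles}\label{classical}

Let $X$ be a complex manifold or a smooth variety, and let $\cD$ be the sheaf of differential operators on $X\times\C$. We normalize the functors $\psi_t$ and $\phi_t$ so that they preserve perverse sheaves.

\smallskip
(A) \emph{The $V$-filtration} \cite{K1}, \cite{M2}. Let $\cM$ be a regular holonomic $\cD$-module with quasi-unipotent monodromy. It has a decreasing good filtration $V^\alpha$, $\alpha\in\Q$, such that $N=\alpha-\partial_tt$ is nilpotent on $\gr^\alpha_V\cM$. Let $\nu(\alpha)$ be the least $\nu\ge0$ with $N^\nu\gr_V^\alpha\cM=0$. Under the Riemann-Hilbert correspondence, $\bigoplus_{0\le\alpha<1}\gr_V^\alpha$ gives $\phi_t$ and $\bigoplus_{0<\alpha\le1}\gr_V^\alpha$ gives $\psi_t$. Up to orientation, the minimal polynomial of the monodromy on $\phi_t$ is
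\[
\prod_{0\le\alpha<1}(T-e^{2\pi i\alpha})^{\nu(\alpha)} .
\]
One has $\nu(\alpha+1)=\nu(\alpha)$ for $\alpha\neq0$, and $\nu(1)\le\nu(0)+1$. If $\cM$ has no non-zero submodule or quotient supported on $t=0$, then $\partial_t:\gr^1_V\to\gr_V^0$ is onto and $t:\gr_V^0\to\gr_V^1$ is injective, so that $\nu(0)=\max\{\nu(1)-1,0\}$.

\smallskip
(B) \emph{Hermitian duality.} Let $\Db$ be the sheaf of distributions. By \cite{K2}, the functor $\cM\mapsto \cM^\dagger=\mathcal{H}om_\cD(\cM,\Db)$ is an anti-equivalence between regular holonomic $\cD$-modules and regular holonomic $\overline\cD$-modules. A sesquilinear pairing $S:\cM\otimes\overline\cM\to\Db$ is non-degenerate if it induces $\overline\cM\simeq\cM^\dagger$. Sabbah \cite{Sa} proved that then, for $0<\alpha\le1$,
\[
(m,m')\longmapsto\Big(\Phi\mapsto\operatorname{Res}_{w=-\alpha}\big\langle S(m,\overline{m'}),\Phi\,\theta\,|t|^{2w}\big\rangle\Big),\qquad m,m'\in V^\alpha,
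\]
induces a non-degenerate pairing on $\gr_V^\alpha\cM$. See also \cite[Section 4]{DLY}.

\smallskip
(C) \emph{Characteristic cycles} \cite{Gi}, \cite{Ms}. The cycle $\CC$ of a perverse sheaf is effective and additive, and depends only on the Euler characteristics of the stalks. The cycle of $\cO[1/F]$ is the divisor of $\sigma$ on the closure of
\[
\{(y,\sigma\,dF/F,\sigma)\mid F(y)\ne0\}\subset T^*(X\times\C)\times\C .
\]
Use coordinates $(x,t;\xi,\tau)$ on $T^*(X\times\C)$. If $\mathcal Q$ is perverse and $\Lambda=\CC(\mathcal Q)\cap\{\tau=1\}$, then
\begin{equation}\label{CCphi}
\sum_c\CC(\phi_{t-c}\mathcal Q)\times\{c\}=\lim_{\varepsilon\to0}\{(x,t,\xi)\mid(x,t,\varepsilon\xi)\in\Lambda\} .
\end{equation}
The right hand side is the cycle of the normal cone of $\Lambda$ along $\xi=0$.

\section{Poles of local zeta functions and vanishing cycles}\label{sec:poles}

\subsection{Upper bounds for the orders of the poles}

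\begin{lemma}\label{upper}
Let $\cM=\cD e$ be as in (A), and let $s\ge0$. Assume that every operator annihilating $e$ annihilates $\mu_s$. Then, for $0\le\alpha<1$, the poles of $Z_\Phi(\cdot,s)$ in $-\alpha+\Z$ have order at most $\nu(\alpha)$, except that the bound is $\nu(0)+1$ when $K=\C$ and $\alpha=0$.
\end{lemma}

\begin{proof}
In the analytic setting we may work locally, by a partition of unity. For $m=Pe$ put $Z_m(w)=\langle P\mu_s,\Phi\theta\kappa_w\rangle$, first for $\operatorname{Re}w\gg0$. We use two properties.

(i) Replacing $m$ by $-\partial_ttm$ multiplies $Z_m$ by $w$, up to an entire function. This follows from $t\partial_t\kappa_w=w\kappa_w$.

(ii) Given a right half plane, $Z_m$ is holomorphic on it when $m\in V^\gamma$ with $\gamma$ large. Indeed, as $V$ is good, we then have $m=t^kP(x,t,\partial_x,t\partial_t)e$ with $k$ as large as we wish. Transposing this operator gives an absolutely convergent integral.

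If $m\in V^{\gamma_0}$, then $\prod_{\gamma_0\le\beta<\gamma}(\beta-\partial_tt)^{\nu(\beta)}m\in V^\gamma$. So the pole of $Z_m$ at $-\beta$ has order at most $\nu(\beta)$. With $m=e$ this proves the lemma, except for $K=\R$ and the points $-j$, $j\in\Z_{>0}$.

For these, replace $\kappa_w$ by $\kappa'_w=(\kappa_w-1)/w$. Since $t\partial_t\kappa'_w=w\kappa'_w+1$, both properties persist. For $m=\partial_t^je$ the new function is $\pm(w-1)\cdots(w-j+1)Z_\Phi(w-j,s)$, up to an entire function, and its pole at $0$ has order at most $\nu(0)$.
\end{proof}

In the rest of this section $f$ and $g$ are polynomials of degree at most $d$. Let $\iota:\{g\ne0\}\to\C^n\times\C$ be the graph embedding, and let $\cL_s$ be the local system on $\{g\neq0\}$ corresponding to the connection $\cO g^s$.

\begin{proposition}\label{twist}
For all small rational $s>0$, the degree of $P_{W,0}$ is at most the degree of the minimal polynomial of the monodromy on $\phi_t(R\iota_*\cL_s[n])$.
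\end{proposition}

\begin{proof}
Write $\delta=\delta(t-h)$. An operator in $\cD[s]$ that annihilates $g^s\delta$ annihilates $\mu_s$ for $\operatorname{Re}s\gg0$, hence for $\operatorname{Re}s>0$. The specialization of $\cD[s]g^s\delta$ at a value $s$ is $\cM_s=\iota_+(\cO g^s)$, provided that no number $s-1,s-2,\dots$ is a root of the Bernstein-Sato polynomial of $g^s\delta$; see \cite[Section 3]{Gi}. This holds for all small $s>0$. Hence Lemma \ref{upper} applies to $\cM_s$, which corresponds to $R\iota_*\cL_s[n]$.

For each root $e^{2\pi i\alpha}$ of $P_{W,0}$, choose $\Phi$, $l$ and $w_0\in-\alpha+\Z$ such that $Z_\Phi(\cdot,0)$ has a pole of order $o(\alpha)$ at $w_0$. Let $e_\eta$ be the order of the pole of $Z_\Phi(w,s)$ along $w=w_0-\eta s$. Then $\prod_\eta(w-w_0+\eta s)^{e_\eta}Z_\Phi$ is holomorphic near $(w_0,0)$, so $\sum_\eta e_\eta\ge o(\alpha)$.

For small $s>0$, the function $Z_\Phi(\cdot,s)$ has a pole of order exactly $e_\eta$ at $w_0-\eta s$. These finitely many points, taken for all the roots, are distinct modulo $\Z$. An integer among them can only come from the root $1$. Now add the bounds of Lemma \ref{upper} and use Lemma \ref{dictionary}. For $K=\C$ the exceptions in the two lemmas compensate each other.
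\end{proof}

\subsection{The vanishing cycles of a pencil}

Homogenize $f$ and $g$ in degree $d$. The same construction on $\C^{n+1}\smallsetminus\{0\}$ gives a perverse sheaf
\[
\cK=\phi_t(R\iota_*\cL_s[n+1]).
\]
Up to a shift, its restriction to $x_0=1$ is the sheaf of Proposition \ref{twist}. Its pull-back under the action of $\C^\times$ is $\cL\boxtimes\cK$, where $\cL$ has rank one and monodromy $e^{\pm2\pi ids}$. The same then holds for its simple constituents.

Therefore the characteristic cycles of $\cK$ and of its constituents descend to $T^*\PP^n$. They do not contain the zero section, since $\cK$ is supported on $f=0$. We view their projectivizations as cycles of dimension $n-1$ in
\[
\PP(T^*\PP^n)=\{x\cdot\xi=0\}\subset\PP^n\times\check\PP^n ,
\]
and denote by $C$ the cycle obtained from $\cK$. Let $H$ and $\check H$ be the two hyperplane classes. For such a cycle $C'$ put $\delta_k(C')=H^k\check H^{n-1-k}\cdot C'\geq 0$.

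\begin{lemma}\label{length}
If $ds\notin\Z$, the length of $\cK$ is at most $\sum_{k\text{ even}}\delta_k(C)$.
\end{lemma}

\begin{proof}
Let $C'$ be the cycle of a simple constituent. Its support is the cone over an irreducible $Z\subset\PP^n$, of dimension $k$ say. Then $C'$ contains the conormal variety of $Z$, so $\delta_k(C')\ge\deg Z>0$. It suffices to show that also $\delta_{k-1}(C')>0$ when $k\ge1$.

For the conormal variety of $Z$, the number $\delta_{k-1}$ is the class of a general curve section of $Z$. It is positive unless $Z$ is linear. Suppose that $Z$ is linear and $\delta_{k-1}(C')=0$. Then $C'$ contains no conormal variety of a hypersurface of $Z$. So the constituent is a shifted local system on the complement of a subset of codimension at least two in the cone $\C^{k+1}$. This complement is simply connected, which contradicts the non-trivial monodromy along the $\C^\times$-orbits.
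\end{proof}

Regard $F$ as a form of bidegree $(d,1)$ on $\PP^n\times\PP^1$, and let $J$ be the ideal generated by $\partial F/\partial x_0,\dots,\partial F/\partial x_n$. Let $B$ be the normalized blow-up of $J$, and write
\[
J\cO_B=\cO_B\Big(-\sum r_EE\Big)
\]
with prime divisors $E$. The gradient of $F$ defines a morphism $B\to\check\PP^n$, and $B\to\PP^n\times\PP^1\times\check\PP^n$ is finite. Let $p:B\to\PP^n\times\check\PP^n$ be the induced map. In an affine chart, Euler's formula gives $J=(F,\partial_1F,\dots,\partial_nF)$, and shows that $x\cdot\xi$ corresponds to a non-zero multiple of the generator $F$.

\begin{lemma}\label{divisors}
Suppose that $E$ does not lie over $t=\infty$ and that $\ord_Eg<r_E$. Then $t$ is constant on $E$, and $\ord_EF=r_E$. In particular $p(E)\not\subset\{x\cdot\xi=0\}$.
\end{lemma}

\begin{proof}
Put $r=r_E$. We work over an affine chart, at a general point of $E$, with local coordinates in which $E=\{y=0\}$. For every vector field $v$,
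\begin{equation}\label{dF}
v(F)+g\,v(t)=\sum_{i=1}^n\partial_iF\cdot v(x_i).
\end{equation}
If $v$ is tangent to $E$, this gives $\ord_E(g\,v(t))\ge r$, so $v(t)$ vanishes on $E$. Hence $t$ has a constant value $c$ on $E$.

Suppose that $\ord_EF>r$. With $v=y\partial_y$, equation (\ref{dF}) gives $\ord_E(g\cdot(t-c))>r$. Then the left hand side of (\ref{dF}) has order greater than $r$ for all $v$ tangent to $E$. So $\sum y^{-r}\partial_iF\,dx_i$ restricts to zero on $E$. This means that $p(E)$ lies in $\PP(T^*\PP^n)$ and is an integral variety of the contact structure, whence $\dim p(E)\le n-1$. But $p$ is finite on $E$ and $\dim E=n$, a contradiction.
\end{proof}

The next statement is modelled on the description of the vanishing cycles of a holomorphic function by its Jacobian blow-up \cite{LM}.

\begin{proposition}\label{cycle}
We have $C\le\sum r_E\,p_*\big(E\cdot\{x\cdot\xi=0\}\big)$, the sum being over the divisors $E$ that lie over $t=0$ and satisfy $\ord_Eg<r_E$.
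\end{proposition}

\begin{proof}
We work in an affine chart $\C^n$ of $\PP^n$. The set $\{F=0\}$ is the disjoint union of the graph of $h$ and $\{f=g=0\}\times\C$. The complexes $R\iota_*\cL_s$ and $\iota_!\C$ have the same stalkwise Euler characteristics. So those of $R\iota_*\cL_s[n]$ and of the perverse sheaf of $\cO[1/F]$ differ by a function independent of $t$. Hence their characteristic cycles agree on $\tau\ne0$.

By (C), their common slice $\Lambda$ at $\tau=1$ is the divisor of $\sigma$ on the variety
\[
Y=\text{closure of }\{(x,t,\xi,\sigma)\mid g\ne0,\ \xi=-\nabla_xF/g,\ \sigma=-F/g\},
\]
which is birational to $\C^n\times\C$. Let $\mathcal Y$ be the closure of
\[
\{(x,t,\xi,\sigma,\varepsilon)\mid\varepsilon\ne0,\ (x,t,\varepsilon\xi,\varepsilon\sigma)\in Y\}.
\]
On $\mathcal Y$, the cycle $\dv(\varepsilon)$ is that of the normal cone of $Y$ along the ideal $(\xi,\sigma)=g^{-1}J$. It is the cone over the exceptional divisor of the blow-up of this ideal.

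That blow-up maps birationally to the blow-up of $J$. The map is injective on the exceptional divisor, where $\xi=\sigma=0$. Thus every prime divisor above it on the normalization is one of the divisors $E$ of $B$, and has multiplicity $\ord_E(g^{-1}J)=r_E-\ord_Eg>0$. Consequently $\dv(\varepsilon)$ is a sum of cones over the images of such cycles $E$, with coefficients at most $r_E$.

By Lemma \ref{divisors}, the divisors $\dv(\varepsilon)$ and $\dv(\sigma)$ on $\mathcal Y$ have no common component. So $\dv(\sigma)$ is the closure of the family of dilates of $\Lambda$, and by (\ref{CCphi}) its intersection with $\varepsilon=0$ is the characteristic cycle of the vanishing cycles. For divisors meeting properly, this intersection equals, as a cycle, the intersection of $\dv(\varepsilon)$ with $\sigma=0$ \cite[Theorem 2.4, Case 1]{Fu}. It remains to take the part over $t=0$ and to projectivize.
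\end{proof}

\section{The type of an oscillatory integral}\label{sec:type}

In this section $f$ and $g$ are arbitrary analytic functions as in Section \ref{sec:prelim}.

\subsection{The complex case}

Let $K=\C$, let $\Gamma_h\subset U\times\C$ be the closure of the graph of $h$, and let $\IC_{\Gamma_h}$ be its intersection complex. The following lemma is close to the results of \cite{BK}; we include a proof.

\begin{lemma}\label{IC}
The module $\cM=\cD\mu\subset\Db$ is regular holonomic and corresponds to $\IC_{\Gamma_h}$. The pairing $S(P\mu,\overline{Q\mu})=P\overline Q\mu$ is non-degenerate.
\end{lemma}

\begin{proof}
We first show that $P\mu=0$ whenever $P\in\cD$ and $P\mu$ is supported on $g=0$. For a test function $\Theta$ and $\operatorname{Re}s\gg0$ we have
\[
0=\langle P\mu,|g|^{2s}\Theta\rangle=\langle\mu_s,{}^tP\Theta\rangle+\sum_{j\ge1}s^j\langle\mu_s,g^{-k}\Theta_j\rangle ,
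\]
for some $k$ and finitely many test functions $\Theta_j$. On an adapted resolution, $|g|^{2s}g^{-k}$ is a smooth factor times a product of terms $|y|^{2bs}y^{-m}$, with $m\ge1$, in separate variables. Each of these equals
\[
\partial_y^{m-1}\big(|y|^{2bs}y^{-1}\big)\big/\big((bs-1)\cdots(bs-m+1)\big),
\]
a distribution that is holomorphic at $s=0$. Setting $s=0$ gives $P\mu=0$.

So $\cM$ has no non-zero submodule supported on $g=0$. It is thus isomorphic to the submodule generated by $g/F$ in $(\cO[1/F]/\cO)[1/g]$, and is regular holonomic.

As $\mu$ is real, $S$ is well defined and embeds $\overline\cM$ in $\cM^\dagger$. By (B) the image is $(\cM')^\dagger$ for a quotient $\cM'$ of $\cM$. It contains the inclusion $\cM\to\Db$, so $\cM'=\cM$ and $S$ is non-degenerate. By duality $\cM$ has no non-zero quotient supported on $g=0$ either. Hence it is the minimal extension of its restriction to $g\ne0$.
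\end{proof}

\begin{theorem}\label{complex}
Let $K=\C$. For all $a\in U$ and $c\in\C$, the type $P_{a,c}$ is the minimal polynomial of the monodromy on the germ at $(a,c)$ of the perverse sheaf $\phi_{t-c}\IC_{\Gamma_h}$. In particular, $c$ occurs as a frequency for some test function if and only if $\phi_{t-c}\IC_{\Gamma_h}\ne0$.
\end{theorem}

\begin{proof}
Let $c=0$. Shrink $U$ so that the numbers $\nu(\alpha)$ of $\cM$ are those of the stalk at $a$. The minimal polynomial has rational coefficients, so the orientation in (A) does not matter. By Lemmas \ref{dictionary} and \ref{upper}, $P_{a,0}$ divides it. Since $\nu(0)=\max\{\nu(1)-1,0\}$, it remains to show that $o(\alpha)\ge\nu(\alpha)$ for $0<\alpha\le1$, on every neighbourhood $W$ of $a$.

Assume $\nu=\nu(\alpha)>0$. Choose a germ $m=P\mu\in V^\alpha$ with $N^{\nu-1}m\ne0$ in $\gr^\alpha_V\cM$. By (B) there are $m'=Q\mu\in V^\alpha$ and $\Phi$, supported as close to $a$ as we wish, such that
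\[
\langle P\overline Q\mu,\Phi\,\theta\,|t|^{2w}\rangle
\]
has a non-zero residue at $-\alpha$ after multiplication by $(w+\alpha)^{\nu-1}$. So its pole has order at least $\nu$.

Transposing $P\overline Q$ turns this function into a finite sum $\sum_jw^j\langle\mu,\Theta_j|t|^{2(w-k)}\rangle$, with test functions $\Theta_j(x,t)$. Expand them in powers of $t$ and $\bar t$, far enough that the remainder gives a function holomorphic at $-\alpha$. We obtain a combination, with polynomial coefficients, of integer translates of functions $Z_{\Phi'}(w,0)$, with $\Phi'\in C_c^\infty(W)$. One of them has a pole of order at least $\nu$.
\end{proof}

\subsection{The real case}

Let $K=\R$, $a=0$ and $c=0$. Choose $R_0$ such that $f$ and $g$ are holomorphic near the closed ball of radius $R_0$ in $\C^n$, and such that $P_{W,0}=P_{a,0}$ for the real open ball $W$ of radius $R_0$. Put $q=\sum x_i^2$. For $0<r<R^2<R_0^2$, let $\Omega\subset\C^n$ be the open ball of radius $R$, and set
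\[
Y_t=\{x\in\Omega\mid f(x)=tg(x)\},\qquad D_t=Y_t\cap\{g\cdot(q-r)=0\}.
\]

Take an adapted resolution $\pi$ of the complexification, compatible with conjugation. For general $r$, the divisor $\pi^{-1}\{fg\cdot(q-r)=0\}$ has normal crossings. For general $R$, the hypersurface $\pi^{-1}(\partial\Omega)$ is transversal to its strata. We fix such $r$ and $R$.

For small $t\ne0$ put $\tilde Y_t=\rho^{-1}(t)\cap\pi^{-1}\Omega$, and let $\tilde D_t\subset\tilde Y_t$ be the preimage of $D_t$. The proper map $\pi$ identifies $\tilde Y_t\smallsetminus\tilde D_t$ with $Y_t\smallsetminus D_t$, so the two pairs have the same homology. Since $\rho$ is locally monomial near $\rho^{-1}(0)$, the nearby fibres are transversal to all strata and to the boundary. By Ehresmann's theorem, the groups $H_{n-1}(Y_t,D_t;\C)$ form a local system on a small punctured disc. Let $T$ be its monodromy.

For real $t$, let $\gamma(t)$ be the relative cycle
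\[
\text{closure of }\{x\in\R^n\mid q(x)\le r,\ g(x)\neq0,\ h(x)=t\},
\]
oriented by $dx/dh$. By the real version of the same trivialization, it is horizontal on each half line. For $t>0$ define $\Pi(t)$ as $\gamma(t)$ minus the transport of $\gamma(-t)$ through the upper half plane. This is an analogue of the cycle of \cite{Ba2}, and of the Petrovsky class in the theory of lacunas \cite{ABG}.

For $\varphi$ holomorphic on $\Omega$, the form $\varphi\,dx/dh$ pulls back to a holomorphic form of top degree on $\tilde Y_t$. It therefore has periods on $H_{n-1}(Y_t,D_t;\C)$. By Leray's residue formula, the periods of a horizontal class are holomorphic in $t$.

\begin{lemma}\label{periods}
A class in $H_{n-1}(Y_t,D_t;\C)$ is zero if its periods vanish for all polynomials $\varphi$.
\end{lemma}

\begin{proof}
We adapt an argument of Bloom and Herrera \cite{BH}. Let $\mathcal B^\bullet$ be the complex of holomorphic forms on $\tilde Y_t$ that restrict to zero on each component of $\tilde D_t$. It resolves the constant sheaf of $\tilde Y_t\smallsetminus\tilde D_t$, extended by zero.

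Put $u=g\cdot(q-r)$. For $0\le k\le n-1$, let $\mathcal A^k\subset\pi_*\mathcal B^k$ consist of the pull-backs of the forms $u^{n+1-k}\omega$, with $\omega$ a local holomorphic $k$-form on $\Omega$. These are coherent sheaves on $\Omega$, and they form a subcomplex. With $j:Y_t\smallsetminus D_t\to\Omega$, the composition
\[
j_!\C\longrightarrow\mathcal A^\bullet\longrightarrow R\pi_*\mathcal B^\bullet\simeq j_!\C
\]
is the identity. Hence $\mathbb H^{n-1}(\Omega,\mathcal A^\bullet)\to H^{n-1}(Y_t,D_t;\C)$ is onto. By Cartan's Theorem B, every cohomology class is then represented by some $u^2\omega$, with $\omega$ holomorphic on all of $\Omega$.

Now $dh\wedge u^2\omega=\varphi\,dx$ with $\varphi$ holomorphic on $\Omega$, so $u^2\omega=\varphi\,dx/dh$ on the fibre. Finally, $\varphi$ is a locally uniform limit of polynomials, and cycles are compact.
\end{proof}

\begin{theorem}\label{real}
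Let $K=\R$. The type $P_{a,c}$ is the monic polynomial $P$ of least degree with $P(T)\Pi=0$. In particular it is a product of cyclotomic polynomials, and the frequency $c$ occurs at $a$ if and only if $\Pi\ne0$.
\end{theorem}

\begin{proof}
For $\varphi\in C^\infty(\R^n)$ and $r'$ near $r$, let $I_{\varphi,r'}$ be the fibre integral of $\varphi$ over $\{q\le r'\}$. Near a point of $\rho^{-1}(0)$ where $q\circ\pi=r$, we can take $q\circ\pi$ as a coordinate that does not occur in the monomials for $\rho$ and for the Jacobian. It is then only a parameter in the local monomial integrals. Hence $I_{\varphi,r'}$ has expansions as $t\to0^\pm$, uniformly in $r'$, with coefficients continuous in $r'$ and in $\varphi$. Let $G_{\varphi,r'}$ be their difference.

We claim that a polynomial $P$ is divisible by $P_{a,0}$ if and only if $P(T)G_{\varphi,r}=0$ for all polynomials $\varphi$. Let $\chi$ be a smooth function that drops from $1$ to $0$ in a small interval around $r$. Then
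\[
G_{\chi(q)\varphi}=-\int\chi'(r')\,G_{\varphi,r'}\,dr' .
\]
Shrinking the interval and using Lemma \ref{dictionary}, we get $P_{a,0}(T)G_{\varphi,r}=0$. Conversely, if $P(T)G_{\varphi,r}=0$ for all polynomials, then by density this holds for all smooth $\varphi$. In particular $P(T)G_\Phi=0$ for $\Phi$ supported in $\{q<r\}$, so $P_{a,0}$ divides $P$. This proves the claim.

Let $\varphi$ be a polynomial. By \cite{CLR}, the volumes of the members of a bounded globally subanalytic family are polynomials in subanalytic functions and their logarithms. Apply this to the integrals of $\varphi$ over $\{q\le r,\ 0<\pm h<t\}$. Since subanalytic functions of one variable have convergent Puiseux series, both expansions of $I_{\varphi,r}$ converge to it.

As $I_{\varphi,r}(t)=\int_{\gamma(t)}\varphi\,dx/dh$, analytic continuation now gives
\[
\int_{P(T)\Pi(t)}\varphi\,\frac{dx}{dh}=\big(P(T)G_{\varphi,r}\big)(t).
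\]
The first assertion follows from the claim and Lemma \ref{periods}. The polynomial has rational coefficients because $\Pi$ is a rational class, and its roots are roots of unity.
\end{proof}

\section{Expansions for oscillatory integrals}

\subsection{The number of series as $z$ approaches infinity}

\begin{theorem}\label{main}
Let $K$ be $\R$ or $\C$, and let $f,g\in K[x_1,\dots,x_n]$ have degree at most $d$, with $f/g$ not constant. For every bounded open set $W\subset K^n$,
\[
\sum_{c\in K\cup\{\infty\}}\deg P_{W,c}\le(n+1)(d-1)^n .
\]
Consequently there is a set of at most $(n+1)(d-1)^n$ triples $(c,\alpha\bmod\Z,k)$, independent of $\Phi$, outside which all terms of (\ref{expR}) or (\ref{expC}) vanish. For all $n$, $d$ and $K$ the bound is attained, even by the number of frequencies.
\end{theorem}

\begin{proof}
The minimal polynomial of an endomorphism of a perverse sheaf has degree at most the length of the sheaf. The divisor $\{x\cdot\xi=0\}$ has class $H+\check H$. So Proposition \ref{twist}, Lemma \ref{length} and Proposition \ref{cycle} give
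\begin{align*}
\deg P_{W,0}&\le\sum_{E\text{ over }0}r_E\sum_{\substack{0\le k<n\\ k\text{ even}}}(H+\check H)H^k\check H^{n-1-k}\cdot E\\
&\le\sum_{E\text{ over }0}r_E\sum_{j=0}^nH^j\check H^{n-j}\cdot E .
\end{align*}
The blow-up $B$ depends only on the pencil spanned by $f$ and $g$. Hence the same inequality holds for every $c\in K\cup\{\infty\}$, with the divisors over $c$.

If $d=1$, then $J$ is the unit ideal and there are no divisors $E$. Let $d\ge2$, and let $L$ be the pull-back of $\cO(d-1,1)$ to $B$. The classes $H$, $L-H$ and $\check H=L-\sum r_EE$ are nef. As in the degree bound of Ein and Lazarsfeld \cite{EL}, we obtain
\[
\sum_c\deg P_{W,c}\le\sum_Er_E\sum_{j=0}^nL^j\check H^{n-j}\cdot E=L^{n+1}-\check H^{n+1}\le L^{n+1}=(n+1)(d-1)^n .
\]
The second assertion follows by letting $W$ exhaust $K^n$. The last one is Example \ref{ex:sharp} below.
\end{proof}

\subsection{The expansion as $z$ approaches zero}

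By \cite[Theorem 5.2]{VZ}, $E_\Phi$ also has an expansion at $0$. Its terms are $z^\alpha(\ln z)^k$ for $K=\R$ and $z>0$, and $z^\alpha\bar z^\beta(\ln|z|_\C)^k$ for $K=\C$. Define its type $Q_a(T)$ as before, including the constant term.

\begin{corollary}\label{zero}
Let $h$ be meromorphic and unbounded near $a$. Then $Q_a=(T-1)^{[K:\R]}P_{a,\infty}$.
\end{corollary}

\begin{proof}
Let $I^\#_\Phi$ be the fibre integral of $g/f$, so that $I_\Phi(t)=|t|_K^{-2}I_\Phi^\#(1/t)$. Up to a power series, the expansion of $E_\Phi$ at $0$ is the termwise Fourier transform of that of $I_\Phi$ at infinity; see the proof of \cite[Proposition 4.10]{VZ}. The formulas in the proof of Lemma \ref{dictionary} apply with $(\alpha,\beta)$ replaced by $(-\alpha,-\beta)$. For $K=\R$ the inversion exchanges the two half planes, which amounts to a complex conjugation.

The gamma factors are finite and non-zero for $\alpha\notin\Z$. For $\alpha\in\Z_{>0}$ they have a simple pole, which raises the degree in the logarithm by one. So, with $o(\alpha)$ taken for $g/f$, the multiplicity of $e^{2\pi i\alpha}$ in $Q_a$ is $o(\alpha)$ for $\alpha\notin\Z$, and that of $1$ is $o(0)+1$.

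By Lemma \ref{dictionary} it remains to see that $o(0)\ge1$ when $K=\C$. The Milnor fibre of $t$ on $\Gamma_{g/f}$ at $(a,0)$ is not empty, and the monodromy acts by a permutation on its intersection cohomology of degree zero. Hence $\nu(1)\ge1$, and $o(0)\ge\nu(1)$ by the proof of Theorem \ref{complex}.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:sharp}
We show that Theorem \ref{main} is sharp for $d\ge2$. Over $\C$ a general pencil suffices. Over $\R$ we use a small perturbation in the spirit of Viro's patchworking; compare \cite{MMS}. Choose a real polynomial $S(y)=y^d+\sum_{k=1}^{d-1}s_ky^k$ with $d-1$ distinct real critical points. Put
\[
F=\sum_{i=0}^n(t-i)x_i^d+\sum_{i<j}\sum_{k=1}^{d-1}\lambda_{ijk}(t)\,x_i^{d-k}x_j^k ,
\]
where $\lambda_{ijk}$ is the affine function with
\[
\lambda_{ijk}(i)=(i-j)s_k\varepsilon^{d-k},\qquad\lambda_{ijk}(j)=(j-i)s_{d-k}\varepsilon^k .
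\]
Fix $i$, and substitute $x_i=1$, $x_j=\varepsilon y_j$ for $j\neq i$, and $t=i+\varepsilon^du$. Then
\[
\varepsilon^{-d}F=u+\sum_{j\ne i}(i-j)S(y_j)+O(\varepsilon).
\]
By the implicit function theorem, for small $\varepsilon>0$ the function $h$ has $(d-1)^n$ real non-degenerate critical points near each of the $n+1$ coordinate points of $\PP^n$.

Adding a small multiple of a form $f_1$ to $f$ moves the critical values at the rates $f_1/g$, so a general real $f_1$ makes them distinct. Choose the hyperplane at infinity away from the critical points. By the stationary phase formula, all $(n+1)(d-1)^n$ critical values are frequencies, over $\R$ and over $\C$.
\end{example}

\begin{example}\label{ex:umbrella}
Let $h=(x^2+x^3-y^2)/x^2$. The map $(x,u)\mapsto(x,xu,1+x-u^2)$ is the normalization of $\Gamma_h$, and $t$ has no critical point on it. So $\IC_{\Gamma_h}$ has no vanishing cycles, and over $\C$ every $E_\Phi$ decreases rapidly. Over $\R$ we have
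\[
E_\Phi(z)=\Psi(z)\int\Phi(x,xu)\,|x|\,\Psi\big(z(x-u^2)\big)\,dx\,du .
\]
The singularity of $|x|$ produces the term $\Psi(z)z^{-5/2}$ when $\Phi(0)\ne0$.
\end{example}

\begin{example}\label{ex:circle}
Let $K=\C$, let $b\in\C$ with $b^4\ne4$, and let
\[
h_b=\frac{(x^3-by_1y_2)^2+y_1^4+y_2^4}{x^4},\qquad \varrho=\frac{\Gamma(1/4)}{\Gamma(3/4)} .
\]
We claim that, for a constant $A>0$ and all $\Phi$,
\begin{equation}\label{circle}
E_\Phi(z)=A\Big(|b|^4-\frac{\varrho^4}4\Big)\Phi(0)\,|z|_\C^{-2}+o\big(|z|_\C^{-2}\big)\qquad\text{as }z\to\infty .
\end{equation}

Blow up the origin, and consider the closure of the graph over the blow-up. Along the strict transform of $x=0$ its equation restricts to $1+b^2w^2+w^4=0$, with $w=y_2/y_1$. These roots are simple, so the graph is smooth there and $t$ is a submersion. In the remaining chart $y_i=xu_i$ we have
\[
t=v^2+u_1^4+u_2^4,\qquad v=x-bu_1u_2 .
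\]
The pull-back of $\Phi|dx|_\C$ is a smooth density on the graph. Hence only the critical point $v=u_1=u_2=0$ contributes. The amplitude there is
\[
\Phi\cdot|v^2+2bvu_1u_2+b^2u_1^2u_2^2|^2 .
\]

The phase is weighted homogeneous, so the leading term is found by replacing $\Phi$ by $\Phi(0)$. The local integral of $u^j\bar u^{j'}\Psi(zu^k)$ has expansion zero unless $j\equiv j'\bmod k$. For $j=j'$ and the self-dual measure, its expansion is
\[
k^{-1}\omega(\alpha)|z|_\C^{-\alpha},\qquad\alpha=\frac{j+1}k,\qquad\omega(\alpha)=(2\pi)^{1-2\alpha}\frac{\Gamma(\alpha)}{\Gamma(1-\alpha)} .
\]
So the cross terms vanish, and the coefficient of $\Phi(0)|z|_\C^{-2}/32$ is
\[
\omega(\tfrac32)\omega(\tfrac14)^2+4|b|^2\omega(1)\omega(\tfrac12)^2+|b|^4\omega(\tfrac12)\omega(\tfrac34)^2
=\frac1{2\pi}\Big(\frac{|b|^4}{\varrho^2}-\frac{\varrho^2}4\Big).
\]
This proves (\ref{circle}).

The term $|z|_\C^{-2}$ therefore disappears exactly on the circle $|b|=\varrho/\sqrt2$. An automorphism of the field $\C$ carries a transcendental point of this circle to a point off the circle. Thus no invariant preserved by automorphisms of $\C$ determines the rate of decay. In particular, neither the numerical data of a resolution nor the rational roots of Bernstein-Sato polynomials determine it.
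\end{example}

\end{document}
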